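\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,mathrsfs,bm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\ModS}{\mathsf{Mod}^{\equiv}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\D}{\bm{D}}
\newcommand{\N}{\bm{N}}
\newcommand{\Fg}{\mathrm{Fg}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
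\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Fact}{Fact}
\newtheorem{Problem}{Problem}

\begin{document}
\title{Suprema and sublattices in the poset of all logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest upset of the poset $\Log$ of all logics in which binary suprema
exist is determined. Its members with theorems are exactly the equivalential
logics; in particular, protoalgebraic logics need not have suprema. It is also
shown that every lattice embeds into the lattice of interpretability types of
varieties, and that the latter embeds into the lattice of equivalential logics.
This settles both problems posed by Jansana and Moraschini in their first paper
on $\Log$.
\end{abstract}

\maketitle

\section{Introduction}

The Maltsev conditions of universal algebra and the Leibniz conditions of
abstract algebraic logic both assert the existence of terms, and both can be
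studied through an order. For varieties one writes $\K\leq\V$ when the basic
operations of $\K$ can be assigned terms of $\V$ that satisfy the equations of
$\K$. The associated ordered class is the lattice $\Var$ of
\textit{interpretability types} \cite{GT,Neu}. Jansana and Moraschini \cite{JM1}
introduced a counterpart for propositional logics, the \textit{poset of all
logics} $\Log$, on which they based their account of the Leibniz hierarchy
\cite{JM2}.

Their main results are that $\Log$ has infima of all sets, that it lacks some
binary suprema, and that its upset $\Equiv$ of equivalential logics is a
set-complete lattice \cite[Thms.~4.6, 5.1 and 6.5]{JM1}. They asked whether
suprema also exist for the wider class of protoalgebraic logics, and whether
$\Equiv$ and $\Var$ obey some non-trivial lattice equation
\cite[Problems 1 and 2]{JM1}. To our knowledge both questions have remained open.

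We answer them in the negative by proving two sharp statements. The first
locates the boundary for the existence of suprema: \textit{any two logics above
a logic $\vdash$ have a supremum if and only if $\vdash$ is almost
equivalential} (Theorems \ref{Thm:positive} and \ref{Thm:negative}). For logics
with theorems this condition means being equivalential. When it fails, there are
a protoalgebraic logic and an equivalential logic above $\vdash$ that have no
supremum. The second statement is that \textit{every lattice is isomorphic to a
sublattice of $\Var$, and to a sublattice of $\Equiv$} (Theorem
\ref{Thm:universal} and Corollary \ref{Cor:universal}). To pass from varieties
to logics, we show that the meet-homomorphism $\Var\to\Log$ of
\cite[Thm.~8.4]{JM1} is a lattice embedding (Theorem \ref{Thm:power}).

It was known that $\Var$ and $\Equiv$ are not modular \cite{GT,JM1}. Trnkov\'a
and Barkhudaryan \cite{TB} embedded every poset into $\Var$, and Barto
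\cite{Bar} proved that the category of varieties and interpretations is
alg-universal. These results give order embeddings, whereas ours preserve meets
and joins. The lattices that we embed are sets. Some such restriction is needed,
since under Vop\v{e}nka's principle $\Var$ has no proper class antichain
\cite{TB}.

Several earlier ideas enter the proofs. Section \ref{Sec:negative} uses a device
from \cite[Sec.~5]{JM1}: an upper bound is given so many symbols that any
interpretation of a putative supremum must miss some. The labelled forest of
Section \ref{Sec:universal} follows the pattern of known representations of
lattices by subsemigroups and convex sets \cite{Rep,Sem,WS}; the extra property
that we need is Lemma \ref{Lem:maps}(ii). Lemma \ref{Lem:coding} adapts the
rigidity argument of Vop\v{e}nka, Pultr and Hedrl\'in \cite{VPH}, together with
the classical method of marking subgroups by divisibility \cite{Fu}. Finally,
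Section \ref{Sec:groups} is in the spirit of Bergman's realization of monoids by
projective modules \cite{Ber}.

\section{Logics and interpretations}

We adopt the conventions of \cite{JM1} and cite its results by their numbers in
the arXiv version. Languages are sets without nullary symbols, so a
\textit{constant} is a constant unary operation. A logic $\vdash$ is a
substitution-invariant consequence relation on the set $Fm(\vdash)$ of formulas
of a language $\LL_{\vdash}$ in some infinite set of variables.

A matrix $\N$ is an algebra with universe $N$ together with a set of
\textit{designated} elements. It is \textit{reduced} when its Leibniz congruence
is the identity. The \textit{Suszko congruence} of a model of $\vdash$ is the
intersection of the Leibniz congruences of the deductive filters that contain
the designated set. The models whose Suszko congruence is the identity form the
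class $\ModS(\vdash)$. A translation $\tau$ of $\LL_{\vdash}$ into
$\LL_{\vdash'}$ turns each $\LL_{\vdash'}$-matrix $\N$ into an
$\LL_{\vdash}$-matrix $\N^{\tau}$. It is an \textit{interpretation} when it
takes $\ModS(\vdash')$ into $\ModS(\vdash)$, and ${\vdash}\leq{\vdash'}$ means
that there is one. We identify logics and varieties with their types in $\Log$
and $\Var$.

\begin{Proposition}[{\cite[2.1--2.4 and 3.4]{JM1}}]\label{Prop:basic}
Let $\vdash$ be a logic, and $\N$ a model of it with designated set $F$. Write
$\Fg$ for generation of deductive filters.
\begin{enumerate}[\normalfont(i)]
\item A pair $\langle a,b\rangle$ is in the Leibniz congruence of $\N$ iff
$p(a)\in F\Leftrightarrow p(b)\in F$ for all unary polynomials $p$. It is in the
Suszko congruence iff $\Fg(F,p(a))=\Fg(F,p(b))$ for all such $p$.
\item If $a\in\Fg(X)$, there is a subalgebra $N'$ of size at most $|Fm(\vdash)|$
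such that $a$ lies in the filter generated by $X\cap N'$ in $N'$. The same then
holds in every larger subalgebra.
\item $\ModS(\vdash)$ consists of the subdirect products of reduced models. A
translation that takes the reduced models of a logic $\vdash'$ into
$\ModS(\vdash)$ is an interpretation.
\item Suppose that $\vdash$ is induced by a class $\K$ in
$\kappa\geq|\LL_{\vdash}|$ variables. Its reduced models are, up to isomorphism,
the reductions of the matrices all of whose $\kappa$-generated submatrices embed
into products of members of $\K$.
\end{enumerate}
\end{Proposition}

A logic is \textit{protoalgebraic} when $\emptyset\vdash\Delta(x,x)$ and
$x,\Delta(x,y)\vdash y$ for some non-empty set of formulas $\Delta(x,y)$. It is
\textit{equivalential} when some non-empty $\Delta(x,y)$ defines the Leibniz
congruence in all its models. We say that $\Delta$ \textit{defines equality} in
a matrix when all members of $\Delta(a,b)$ are designated precisely if $a=b$.

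\begin{Proposition}\label{Prop:equiv}\
\begin{enumerate}[\normalfont(i)]
\item A logic $\vdash$ is protoalgebraic iff it has theorems and all members of
$\ModS(\vdash)$ are reduced. It is equivalential iff, in addition, its reduced
models are closed under submatrices.
\item Every logic above an equivalential logic is equivalential.
\item Let $\vdash'$ be induced by a class $\K$ in all of whose members a fixed
non-empty $\Delta$ defines equality. Then $\vdash'$ is equivalential. If it has
at least $|Fm(\vdash)|$ variables, every translation that takes the submatrices
of members of $\K$ into $\ModS(\vdash)$ is an interpretation of $\vdash$ into
$\vdash'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For (i) see \cite[Thm.~3.1]{JM2} and \cite[Thm.~6.73]{Font}. For (ii) and (iii)
see \cite[Thm.~2.7, Props.~3.9 and 6.1]{JM1}.
\end{proof}

\section{The lattice of almost equivalential logics}

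\begin{Definition}
A logic $\vdash$ is \textit{almost equivalential} if every submatrix of a member
of $\ModS(\vdash)$ that contains a designated element is reduced.
\end{Definition}

By Proposition \ref{Prop:equiv}(i), the almost equivalential logics with
theorems are exactly the equivalential ones. The next result extends
\cite[Thm.~6.5]{JM1} to logics that may lack theorems.

\begin{Theorem}\label{Thm:positive}
The almost equivalential logics form an upset of $\Log$ that is closed under
infima. Every non-empty set of them has a supremum in $\Log$.
\end{Theorem}

\begin{proof}
They form an upset because $\N$ is reduced whenever some $\N^{\tau}$ is.

Let $\{\vdash_i : i\in I\}$ be a non-empty set of almost equivalential logics.
By \cite[Prop.~4.5 and Thm.~4.6]{JM1}, the class $\ModS$ of their infimum
consists of non-indexed subdirect products of members of the classes
$\ModS(\vdash_i)$. A submatrix of such a product that has a designated element
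is a non-indexed subdirect product of its projections. These are reduced, and
hence so is the submatrix \cite[Cor.~4.8]{JM1}. Thus the infimum is almost
equivalential.

Let $\K$ be the class of matrices, in the disjoint union of the languages, whose
$\LL_{\vdash_i}$-reduct lies in $\ModS(\vdash_i)$ for all $i$. It is closed
under products. Let $\vdash$ be the logic induced by $\K$ in
$\kappa=\sum_i|Fm(\vdash_i)|$ variables. We show that $\vdash$ is the supremum.

Consider a matrix $\N$ whose $\kappa$-generated submatrices embed into members
of $\K$. Its reducts are models of the logics $\vdash_i$. Suppose that $\N$ has
a designated element $c$, and let $a\neq b$ in $N$. The submatrix generated by
$a,b,c$ has a reduced $\LL_{\vdash_i}$-reduct, so an
$\LL_{\vdash_i}$-polynomial separates $a$ from $b$. Hence all reducts of $\N$
are reduced, and $\N$ is a reduced member of $\K$. If $\N$ has no designated
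element, its reduction has one element and again belongs to $\K$. By Proposition
\ref{Prop:basic}(iii) and (iv), ${\vdash_i}\leq{\vdash}$ for all $i$.

Finally, interpretations of the $\vdash_i$ into a logic $\vdash'$ combine into a
single translation $\tau$. If $\N$ is a reduced model of $\vdash'$, then
$\N^{\tau}\in\K$. Moreover $\N^{\tau}$ is reduced: either it has a designated
element, and then its reducts are reduced, or it has only one element. So
$\N^{\tau}\in\ModS(\vdash)$, and ${\vdash}\leq{\vdash'}$.
\end{proof}

\section{Suprema fail above every other logic}\label{Sec:negative}

In this section we prove that the upset of Theorem \ref{Thm:positive} cannot be
enlarged.

\begin{Theorem}\label{Thm:negative}
If $\vdash$ is not almost equivalential, there are a protoalgebraic logic
${\vdash_1}\geq{\vdash}$ and an equivalential logic ${\vdash_2}\geq{\vdash}$
that have no supremum in $\Log$.
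\end{Theorem}

Fix $\A_0\in\ModS(\vdash)$ and a submatrix $\D_0$ that has a designated element
and whose Leibniz congruence $\theta_0$ is not the identity. Being a non-trivial
member of $\ModS(\vdash)$, the matrix $\A_0$ also has an undesignated element.
Put $\lambda=|A_0|+\aleph_0$ and $\kappa=2^{\lambda}$. Surjections
$\kappa\to\lambda\to1$ induce embeddings
$\A_0\to\A_0^{\lambda}\to\A_0^{\kappa}$, which we treat as inclusions. Consider
the matrices
\[
\D=\D_0\times\A_0\ \subseteq\ \B=\D_0\times\A_0^{\lambda}\ \subseteq\
\B'=\A_0\times\A_0^{\lambda}\ \subseteq\ \A=\A_0\times\A_0^{\kappa}.
\]
Their sizes satisfy $|D|\leq\lambda$, $|B|=|B'|=\kappa$ and $|A|=2^{\kappa}$.
Let $F$ be the designated set of $\A$, and let $\theta$ be the congruence
$\theta_0\times\mathrm{id}$ of $\B$. It is compatible with $F$, and $D$ is a
union of its blocks. By Proposition \ref{Prop:basic}(iii),
\begin{equation}\label{Eq:four}
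\A,\ \B',\ \B/\theta,\ \D/\theta\ \in\ \ModS(\vdash).
\end{equation}
Fix distinct $b,b'\in D$ related by $\theta$, and elements $1\in D\cap F$ and
$0\in D\smallsetminus F$.

\begin{Fact}\label{Fact:second}
There is $\A'\in\ModS(\vdash)$ with universe $A$ and designated set $F$ whose
operations agree with those of $\A$ on $D$, and in which $B$ is the universe of
a submatrix belonging to $\ModS(\vdash)$.
\end{Fact}

\begin{proof}
Both $B\smallsetminus D$ and $B'\smallsetminus D$ have $\kappa$ undesignated
elements, and both $A\smallsetminus B$ and $A\smallsetminus B'$ have
$2^{\kappa}$. The same counts hold for designated elements, unless $\A_0$ has
only one of them, in which case $F\subseteq D$. So some permutation of $A$ fixes
$D$ pointwise, preserves $F$, and maps $B'$ onto $B$. Transport the operations
of $\A$ along it.
\end{proof}

Let $\A^{+}$ be the matrix with universe $A$ and designated set $F$ whose basic
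operations are all the operations that preserve both $D$ and the relation
$\theta\subseteq A^2$. They preserve $B$, and they include the operations of
$\A$; this gives a translation $\sigma$ with $(\A^{+})^{\sigma}=\A$. They also
include the following operations, where $a\in A$:
\[
x\leftrightarrow y=\begin{cases}1&\text{if }x=y\text{ or }x\mathrel{\theta}y\\
0&\text{otherwise,}\end{cases}\qquad
s(x,y,z)=\begin{cases}1&\text{if }x=y\text{ or }z\in B\\
0&\text{otherwise,}\end{cases}
\]
\[
f_a(z)=\begin{cases}1&\text{if }z\in B\\ a&\text{otherwise.}\end{cases}
\]
Let $\vdash_1$ be the logic induced by $\A^{+}$ in $\kappa_1$ variables, where
$\kappa_1$ is at least $|Fm(\vdash)|$ and at least the size of the language of
$\A^{+}$. Notice that $\A^{+}$ is reduced, because of $s$.

\begin{Fact}\label{Fact:small}
The logic $\vdash_1$ is protoalgebraic. Let $\N\in\ModS(\vdash_1)$ and
$x,y\in N$.
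\begin{enumerate}[\normalfont(i)]
\item If $x\leftrightarrow y$ and $s(x,y,z)$ are designated for all $z\in N$,
then $x=y$.
\item If $|N|<|A|$, then $\leftrightarrow$ defines equality in $\N$.
\end{enumerate}
\end{Fact}

\begin{proof}
The matrix $\A^{+}$ validates the following rules, for all terms $p$ and all
$a\neq a'$:
\begin{gather*}
\emptyset\rhd x\leftrightarrow x,\qquad \emptyset\rhd s(x,x,z),\qquad
x,\ x\leftrightarrow y\rhd y,\qquad x\leftrightarrow y\rhd y\leftrightarrow x,\\
x\leftrightarrow y,\ s(x,y,z_1),\dots,s(x,y,z_k)\ \rhd\
p(x,\vec z\,)\leftrightarrow p(y,\vec z\,),\\
s(f_a(z),f_{a'}(z),z)\ \rhd\ s(x,y,z).
\end{gather*}
Thus $\vdash_1$ is protoalgebraic and $\N$ is reduced. The first two lines and
Proposition \ref{Prop:basic}(i) give (i). If $|N|<|A|$, then for each $z\in N$
there are $a\neq a'$ with $f_a(z)=f_{a'}(z)$. By the last rule all values of $s$
are designated, and (ii) follows from (i).
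\end{proof}

\begin{Fact}\label{Fact:above}
The translation $\sigma$ is an interpretation of $\vdash$ into $\vdash_1$.
\end{Fact}

\begin{proof}
The subuniverses of $\A^{+}$ are $D$, $B$ and $A$. Indeed, the constants with
values in $D$ are basic operations. If $z\in B\smallsetminus D$, so is every map
that sends the block $z/\theta$ to a single element of $B$ and everything else
to $1$. An element outside $B$ generates $A$ by means of the $f_a$. For a
subuniverse $S$, let $\theta_S$ be the identity if $S=A$, and $\theta\cap S^2$
otherwise. For $x,y\in S$ we have
\begin{equation}\label{Eq:thetaS}
x\mathrel{\theta_S}y\iff x\leftrightarrow y\in F\text{ and }s(x,y,z)\in F
\text{ for all }z\in S.
\end{equation}

Let $\N\in\ModS(\vdash_1)$. Then $\N^{\sigma}$ is a model of $\vdash$, by the
choice of $\kappa_1$. Suppose that its Suszko congruence relates two distinct
elements $a_1,a_2$. By Fact \ref{Fact:small}(i) there is $a_3\in N$ such that
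$\varphi(a_1,a_2,a_3)$ is undesignated, where $\varphi(x,y,z)$ is either
$x\leftrightarrow y$ or $s(x,y,z)$.

By Proposition \ref{Prop:basic}(ii) there is a chain
$\N_0\subseteq\N_1\subseteq\cdots$ of submatrices of $\N$ of size at most
$\kappa_1$, with $a_1,a_2,a_3\in N_0$, that has the following property. For each
unary polynomial $p$ of $\N_k^{\sigma}$, the elements $p(a_1)$ and $p(a_2)$
generate the same filter of $\vdash$ over the designated set in
$\N_{k+1}^{\sigma}$. If $\N'$ is the union of the chain, then the Suszko
congruence of $(\N')^{\sigma}$ still relates $a_1$ and $a_2$.

Take a homomorphism $g$ from the formula algebra of $\vdash_1$ onto $\N'$, and
formulas $\psi_j$ with $g(\psi_j)=a_j$. The set $\Gamma$ of formulas with
designated image is closed under $\vdash_1$ and omits
$\varphi(\psi_1,\psi_2,\psi_3)$. So there is a homomorphism $h$ into $\A^{+}$
with $h[\Gamma]\subseteq F$ and $h(\varphi(\psi_1,\psi_2,\psi_3))\notin F$. Let
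$S$ be its image. If $g(\psi)=g(\psi')$, then $\Gamma$ contains
$\psi\leftrightarrow\psi'$ and all formulas $s(\psi,\psi',\chi)$, so
$h(\psi)\mathrel{\theta_S}h(\psi')$ by \eqref{Eq:thetaS}. Hence $h$ induces a
homomorphism from $\N'$ onto $S/\theta_S$ that preserves designated elements.

Such a surjection maps the Suszko congruence into the Suszko congruence, since
preimages of filters are filters. Therefore \eqref{Eq:four} yields
$h(\psi_1)\mathrel{\theta_S}h(\psi_2)$. By \eqref{Eq:thetaS} this contradicts
the choice of $h$.
\end{proof}

To define $\vdash_2$, extend $\LL_{\vdash}$ by a symbol $f^{(m)}$ for each
$m<\omega$ and each operation $f$ on $A$ that preserves $B$. For $n<\omega$, let
$\A'_n$ be the expansion of $\A'$ in which $f^{(n)}$ is interpreted as $f$,
while all symbols $f^{(m)}$ with $m\neq n$ have constant value $1$. Let
$\vdash_2$ be the logic induced by $\{\A'_n : n<\omega\}$ in $|Fm(\vdash)|$
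variables.

\begin{Fact}\label{Fact:two}
The logic $\vdash_2$ is equivalential, and ${\vdash}\leq{\vdash_2}$.
\end{Fact}

\begin{proof}
Let $e(x,y)$ be $1$ if $x=y$, and $0$ otherwise. The set
$\Delta=\{e^{(m)}(x,y): m<\omega\}$ defines equality in each $\A'_n$. The only
subuniverses of $\A'_n$ are $B$ and $A$. Now apply Fact \ref{Fact:second} and
Proposition \ref{Prop:equiv}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:negative}]
Suppose that $\vdash_1$ and $\vdash_2$ have a supremum $\vdash_3$. By
Proposition \ref{Prop:equiv} it is equivalential, so $\ModS(\vdash_3)$ is closed
under submatrices. Choose a cardinal $\nu>|Fm(\vdash_3)|$.

For $n<\omega$ and $\alpha<\nu$, let $\A_{n,\alpha}$ be the matrix with universe
$A$ and designated set $F$ that has the operations of $\A^{+}$, those of
$\A'_n$, and constants $k_{\beta,a}$ for $\beta<\nu$ and $a\in A$. The value of
$k_{\beta,a}$ is $a$ if $\beta=\alpha$, and $1$ otherwise. These matrices have
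no proper submatrices, and $\Delta$ defines equality in them. By Proposition
\ref{Prop:equiv}(iii), the logic $\vdash_4$ that they induce in sufficiently
many variables is an upper bound of $\vdash_1$ and $\vdash_2$.

So there are interpretations $\rho$ of $\vdash_1$ into $\vdash_3$ and $\tau$ of
$\vdash_3$ into $\vdash_4$. Choose $\alpha<\nu$ such that no $k_{\alpha,a}$
occurs in a value of $\tau$. Let $t(x,y)=\tau(\rho(x\leftrightarrow y))$, and
choose $n$ such that no symbol $f^{(n)}$ occurs in $t$.

All operations of $\A_{n,\alpha}$ other than the $k_{\alpha,a}$ preserve $B$.
Hence $B$ is the universe of a submatrix $\N$ of
$\A_{n,\alpha}^{\tau}\in\ModS(\vdash_3)$. It follows that
$\N\in\ModS(\vdash_3)$ and $\N^{\rho}\in\ModS(\vdash_1)$. Since $|B|<|A|$, Fact
\ref{Fact:small}(ii) shows that in $\A_{n,\alpha}$ we have $t(b,b)\in F$ and
$t(b,b')\notin F$.

However, each operation occurring in $t$ is an operation of $\A^{+}$ or of
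$\A'$, or has constant value $1$. All of these preserve $\theta\cap D^2$. Thus
$t(b,b)\mathrel{\theta}t(b,b')$, which contradicts the compatibility of $\theta$
with $F$.
\end{proof}

\begin{Corollary}
The almost equivalential logics form the largest upset of $\Log$ in which binary
suprema exist. In particular, a logic with theorems is equivalential if and only
if any two logics above it have a supremum.
\end{Corollary}

\begin{Corollary}
There are two protoalgebraic logics that have no supremum, either in $\Log$ or
among protoalgebraic logics.
\end{Corollary}

\begin{proof}
Consider the logic with one unary connective $\top$ and the single axiom
$\top(x)$. A three-element matrix in which $\top$ is constant and only its value
is designated belongs to $\ModS$, but is not reduced. So Theorem
\ref{Thm:negative} applies. All upper bounds of $\vdash_2$ are protoalgebraic,
so the two notions of supremum agree.
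\end{proof}

\section{Varieties and preordered groups}\label{Sec:groups}

We turn to lattice embeddings. This section reduces certain questions about
$\Var$ to questions about abelian groups.

All categories are assumed to be essentially small, to have finite products, and
to have split idempotents. An object $X$ \textit{carries} a variety $\K$ if the
operation symbols of $\K$ can be interpreted by morphisms $X^n\to X$ that
satisfy the equations of $\K$.

\begin{Lemma}\label{Lem:carry}
Let $\K$ and $\V$ be varieties.
\begin{enumerate}[\normalfont(i)]
\item $\K\leq\V$ iff, in every category, every object that carries $\V$ carries
$\K$.
\item An object carries $\K\vee\V$ iff it carries both $\K$ and $\V$.
\item If $X_0$ carries $\K$ and $X_1$ carries $\V$, then $X_0\times X_1$ carries
$\K\wedge\V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), necessity is the soundness of equational logic. For sufficiency, take
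the generic object $X$ in the idempotent completion of the Lawvere theory of
$\V$. The morphisms $X^n\to X$ are the $n$-ary terms modulo $\V$, so a
$\K$-structure on $X$ is an interpretation. Part (ii) holds because $\K\vee\V$
is presented by the disjoint union of the two presentations. In (iii) both
factors carry $\K\wedge\V$, and hence so does their product.
\end{proof}

A \textit{preordered group} is an abelian group $G$ with a distinguished
submonoid $G^{+}$. A homomorphism $G\to H$ is \textit{monotone} if it maps
$G^{+}$ into $H^{+}$.

The isomorphism classes $[X]$ of objects of a category form a commutative monoid
under $[X]+[Y]=[X\times Y]$. Call $X$ \textit{stable} if $[X]$ belongs to a
subsemigroup that is a group. In that case there is a largest such group,
denoted by $\Gr(X)$, and $\Gr(Y)=\Gr(X)$ whenever $[Y]\in\Gr(X)$. Its neutral
element is the class of an object $O\cong O\times O$, which need not be
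terminal. We declare $[Y]\in\Gr(X)$ to be \textit{positive} if there are
morphisms $i\colon O\to Y$, $r\colon Y\to O$ and $d\colon Y^2\to Y$ such that
\begin{equation}\label{Eq:positive}
ri=\mathrm{id},\qquad d(x,x)=x,\qquad d(ir(x),y)=ir(y).
\end{equation}
The object $O$ satisfies this, with $d$ the second projection. The condition is
preserved by binary products, because $O\times O\cong O$. Thus $\Gr(X)$ is a
preordered group.

\begin{Lemma}\label{Lem:represent}
For every preordered group $G$ and every $u\in G$ there is a variety $\V(G,u)$
with the following property. An object $X$ carries $\V(G,u)$ iff $X$ is stable
and some monotone homomorphism $G\to\Gr(X)$ sends $u$ to $[X]$.
\end{Lemma}

\begin{proof}
For $g\in G$ take a unary symbol $e_g$, with equations $e_ge_g(x)=e_g(x)$ and
$e_u(x)=x$. On an object $X$ these determine retracts $X_g$, with $X_u=X$. A
morphism $X_{g_1}\times\dots\times X_{g_n}\to X_h$ amounts to an $n$-ary
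operation $f$ on $X$ with
$f(\vec x\,)=e_hf(e_{g_1}x_1,\dots,e_{g_n}x_n)$, and equalities between
composites of such morphisms are equations. So we can add symbols and equations
that provide
\begin{itemize}
\item for all $g,h\in G$, a morphism $X_g\times X_h\to X_{g+h}$ and the two
components of its inverse;
\item for all $g\in G^{+}$, morphisms satisfying \eqref{Eq:positive} with
$Y=X_g$ and $O=X_0$.
\end{itemize}
This defines $\V(G,u)$. If $X$ carries it, then $g\mapsto[X_g]$ is the required
homomorphism.

Conversely, given such a homomorphism, choose an object $X_g$ in the image of
each $g$, with $X_u=X$. It suffices to see that $X_g$ is a retract of $X$. We
have $X\cong X_g\times X_{u-g}$, and the isomorphism
$X_g\cong X_{u-g}\times X_{2g-u}$ provides a morphism $X_g\to X_{u-g}$. Hence
the projection $X\to X_g$ has a section.
\end{proof}

Every preordered group can be detected in this way.

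\begin{Proposition}\label{Prop:model}
For every preordered group $H$ there are a category, a stable object $O$, and
monotone homomorphisms $H\to\Gr(O)\to H$ whose composite is the identity.
\end{Proposition}

\begin{proof}
We construct the opposite category $\mathcal S$. An object is a set $X$ of size
at most $|H|+\aleph_0$, with a \textit{weight} function $X\to H$ and a partition
into finite \textit{blocks}, such that almost all (that is, all but finitely
many) blocks have total weight $0$. Let $\chi(X)\in H$ be the sum of the weights
of the blocks. A morphism $X\to Y$ is a finite-to-one partial map that
\begin{itemize}
\item preserves weights where it is defined,
\item is undefined only at points whose weight lies in $H^{+}$, and
\item maps almost all blocks of $X$ bijectively onto blocks of $Y$.
\end{itemize}
These conditions are preserved by composition, and disjoint unions are
coproducts.

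Let $e$ be an idempotent on $X$, with image $Y$. If $e$ maps a block onto a
block and the former meets $Y$, then the two coincide and lie in $Y$. So almost
all blocks are contained in $Y$ or disjoint from it. With the induced partition,
$Y$ is therefore an object, and $e$ splits through it.

The isomorphisms are the weight-preserving bijections that map almost all blocks
onto blocks. Such a bijection matches all but finitely many blocks of weight $0$
on the two sides, and preserves the total weight of the finite remainder. Thus
$\chi$ is invariant under isomorphism. Clearly it is additive on coproducts.

Let $O$ have $\aleph_0$ blocks of each isomorphism type of non-empty finite
weighted set with total weight $0$. Then $O\sqcup O\cong O$, and
$O\sqcup Z\cong O$ for every finite $Z$ of total weight $0$. Denote finite
objects by listing their weights, and put $X_h=O\sqcup(h)$. Then $X_0\cong O$
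and
\[
X_h\sqcup X_{h'}\cong O\sqcup(h,h')\sqcup(h+h',-h-h')\cong X_{h+h'}.
\]
So in $\mathcal S^{\mathrm{op}}$ the object $O$ is stable, and $h\mapsto[X_h]$
is a homomorphism $H\to\Gr(O)$ with left inverse $\chi$.

It remains to check monotonicity; we read \eqref{Eq:positive} in $\mathcal S$.
If $h\in H^{+}$, let $r$ be the inclusion $O\to X_h$ and let $i\colon X_h\to O$
be the identity on $O$, undefined at the extra point. Let
$d\colon X_h\to X_h\sqcup X_h$ send the extra point to its first copy and $O$ to
its second copy. Then \eqref{Eq:positive} holds.

Conversely, suppose that $Y$ satisfies \eqref{Eq:positive}, and let $c$ be the
idempotent of $Y$ corresponding to $ir$. The equation $d(x,x)=x$ says that
$d\colon Y\to Y\sqcup Y$ sends each point to one of its two copies. Let $Y_0$ be
the set of points sent to the first copy, and $Y_1$ the rest. The last equation
says that $(c\sqcup\mathrm{id})\circ d$ equals $c$ followed by the second
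injection. Hence $c$ is undefined on $Y_0$ and is the identity on $Y_1$. So
$Y_0$ is finite with weights in $H^{+}$, and $Y_1\cong O$. Consequently
$\chi(Y)=\chi(Y_0)\in H^{+}$.
\end{proof}

\section{Every lattice embeds into the lattice of varieties}
\label{Sec:universal}

The aim of this section is the following result.

\begin{Theorem}\label{Thm:universal}
Every lattice is isomorphic to a sublattice of $\Var$.
\end{Theorem}

Fix a lattice $L$. We shall construct a dual embedding of $L$, which suffices
because $L$ is arbitrary. First we represent $L$ by submonoids of a free abelian
group, with linear maps that witness its joins and meets. Then we turn these
maps into homomorphisms of preordered groups, to which Section \ref{Sec:groups}
applies.

Build a forest with nodes labelled in $L$, as follows. For each $a\in L$ there
is a root $r_a$ with label $a$. For each node $w$ and each pair
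$\langle c,d\rangle$ such that the label of $w$ is at most $c\vee d$, there is a
\textit{split} $s=\langle w,c,d\rangle$ of $w$. It has two new \textit{children}
$s^0$ and $s^1$, labelled $c$ and $d$.

Let $T$ be the free abelian group on the nodes, and put
$\partial s=s^0+s^1-w$. By induction on depth, the roots, the nodes $s^0$ and
the elements $\partial s$ form a basis of $T$. Hence the quotient $M$ of $T$ by
all the $\partial s$ is free. Let $u\colon T\to M$ be the quotient map. For
$a\in L$, let $W_a\subseteq T$ be the submonoid generated by the nodes with
label at most $a$.

If $h,k\in T$ and $uh=uk$, then $h-k=\sum_s\lambda_s\,\partial s$ for unique
integers $\lambda_s$. Comparing the coefficients of a node $w$ gives
\begin{equation}\label{Eq:node}
h(w)-k(w)=\lambda_{s(w)}-\sum_{s\text{ splits }w}\lambda_s .
\end{equation}
Here $s(w)$ is the split of which $w$ is a child, and the term $\lambda_{s(w)}$
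is omitted when $w$ is a root. Call a node \textit{$c$-bad} if its label is not
$\leq c$, and call a split $c$-bad if one of its children is. Every split of a
$c$-bad node is $c$-bad.

\begin{Lemma}\label{Lem:sign}
Suppose that $h\in W_c$, that $k$ has non-negative coefficients, and that
$uh=uk$. Then $\lambda_s\leq0$ for every $c$-bad split $s$, and $k(r)=0$ for
every $c$-bad root $r$.
\end{Lemma}

\begin{proof}
Otherwise take a $c$-bad split $s$ with $\lambda_s>0$ of greatest depth, and a
$c$-bad child $w$ of it. As $h(w)=0$, equation \eqref{Eq:node} gives
$\lambda_s=-k(w)+\sum_{s'\text{ splits }w}\lambda_{s'}\leq0$, a contradiction.
For a $c$-bad root $r$, the same equation now gives
$k(r)=\sum_{s\text{ splits }r}\lambda_s\leq0$.
\end{proof}

\begin{Lemma}\label{Lem:maps}
For all $c,d\in L$ there are endomorphisms $q_0,q_1,\pi$ of $T$ such that:
\begin{enumerate}[\normalfont(i)]
\item $uq_0+uq_1=u$, $q_0[W_{c\vee d}]\subseteq W_c$ and
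$q_1[W_{c\vee d}]\subseteq W_d$;
\item $u\pi=0$, and $k+\pi(h-k)\in W_{c\wedge d}$ whenever $h\in W_c$,
$k\in W_d$ and $uh=uk$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): If the split $s=\langle w,c,d\rangle$ exists, put $q_0w=s^0$ and
$q_1w=s^1$. For all other nodes put $q_0w=w$ and $q_1w=0$.

(ii): Colour the splits by recursion on depth. A $c$-bad split is \textit{red}.
A split that is $d$-bad but not $c$-bad is \textit{blue}. Any other split of a
node $w$ inherits the colour of $s(w)$, and is blue if $w$ is a root. Let $\pi$
fix $\partial s$ for red $s$ and annihilate the other members of the basis
described above. Then $u\pi=0$. For $h$ and $k$ as in the statement, put
\[
g=k+\pi(h-k)=k+\sum_{s\text{ red}}\lambda_s\,\partial s
=h-\sum_{s\text{ blue}}\lambda_s\,\partial s .
\]
By Lemma \ref{Lem:sign} and symmetry, $\lambda_s\leq0$ for $c$-bad $s$ and
$\lambda_s\geq0$ for $d$-bad $s$.

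If $w$ is a root or $s(w)$ is blue, then all red splits of $w$ are $c$-bad, and
\[
g(w)=k(w)-\sum_{s\text{ red split of }w}\lambda_s\geq0 .
\]
If $s(w)$ is red, then all blue splits of $w$ are $d$-bad, and
\[
g(w)=h(w)+\sum_{s\text{ blue split of }w}\lambda_s\geq0 .
\]

If $w$ is $c$-bad, then $s(w)$ (when it exists) and all splits of $w$ are red,
so $g(w)=h(w)=0$. If $w$ is $d$-bad, all these splits are $d$-bad. The red ones
among them are then also $c$-bad and have $\lambda_s=0$, so $g(w)=k(w)=0$.
Therefore $g\in W_{c\wedge d}$.
\end{proof}

Fix such maps for each pair $\langle c,d\rangle$, and put
$E=\mathrm{Hom}(T,M)$. Given a set $I$, we regard a homomorphism
$t\colon T\to M^I$ as a tuple $(t_i)_{i\in I}$ of elements of $E$. For $i\in I$,
let $u_i$ be the tuple with $u$ in position $i$ and $0$ elsewhere.

\begin{Lemma}\label{Lem:relation}
There are a set $I\supseteq L$, a submonoid $C\subseteq M^I$, and sets
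$R_a\subseteq E^I$ for $a\in L$, such that for all $a,b,c,d\in L$:
\begin{enumerate}[\normalfont(i)]
\item $t[W_a]\subseteq C$ for all $t\in R_a$, and $a\leq b$ implies
$R_b\subseteq R_a$;
\item $R_c\,q_0\subseteq R_{c\vee d}$ and $R_d\,q_1\subseteq R_{c\vee d}$;
\item for each $t\in R_{c\wedge d}$ there is $i\in I$ with $t\pi+u_i\in R_c$ and
$t-t\pi-u_i\in R_d$;
\item $u_a\in R_a$, and $u_a(r_b)\in C$ only if $b\leq a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We define sets $I_0\subseteq I_1\subseteq\cdots$ and submonoids
$C_n\subseteq M^{I_n}$, extending tuples by zeros when the index set grows. Put
$I_0=L$ and $C_0=\sum_{a\in L}u_a[W_a]$. To obtain $I_{n+1}$, add a new index
$i$ for each triple $\langle t,c,d\rangle$ with $t\colon T\to M^{I_n}$ and
$t[W_{c\wedge d}]\subseteq C_n$. Let $C_{n+1}$ be generated by $C_n$ and all the
corresponding elements
\[
(t\pi+u_i)(h)\quad(h\in W_c),\qquad\qquad (t-t\pi-u_i)(k)\quad(k\in W_d).
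\]

We claim that $C_{n+1}\cap M^{I_n}=C_n$. A member of $C_{n+1}$ is the sum of a
member of $C_n$ and, for each of finitely many new indices $i$, of an element
\[
(t\pi+u_i)(h)+(t-t\pi-u_i)(k)=t\bigl(k+\pi(h-k)\bigr)+u_i(h-k).
\]
The $i$-th coordinate of the whole sum is $uh-uk$. If it vanishes, the displayed
element lies in $C_n$ by Lemma \ref{Lem:maps}(ii). This proves the claim.

Put $I=\bigcup_nI_n$ and $C=\bigcup_nC_n$, so that $C\cap M^{I_n}=C_n$. Let
$R_a$ consist of the homomorphisms $t$ from $T$ into some $M^{I_n}$ such that
$t[W_a]\subseteq C$. Then (i) is clear, (ii) follows from Lemma
\ref{Lem:maps}(i), and (iii) holds by construction, as does $u_a\in R_a$. If
$u_a(r_b)\in C$, then $u_a(r_b)\in C_0$, so $u(r_b)=uh$ for some $h\in W_a$. By
Lemma \ref{Lem:sign} the root $r_b$ is not $a$-bad, that is, $b\leq a$.
\end{proof}

The next lemma expresses the relation $C$ by means of a single preorder. It uses
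only that $M$ is free abelian and that $C$ is a submonoid of $M^I$.

\begin{Lemma}\label{Lem:coding}
There are preordered groups $B$ and $H$, with $M$ a subgroup of $H$, and
elements $b_i\in B$ for $i\in I$, with the following property. A tuple
$m\in M^I$ belongs to $C$ iff some monotone homomorphism $B\to H$ sends $b_i$ to
$m_i$ for all $i\in I$.
\end{Lemma}

\begin{proof}
Regard $I$ as a subset of a regular uncountable cardinal $\kappa$, and set
$\gamma_\alpha=0$ for $\gamma\in C$ and $\alpha\in\kappa\smallsetminus I$. For
each $\delta<\kappa$ of cofinality $\omega$, fix a sequence
$\delta_1<\delta_2<\cdots$ with supremum $\delta$. Let $\prec_0$ be the strict
order of $\kappa$. For $n\geq1$, let $\prec_n$ consist of the pairs
$\langle\delta,\delta_n\rangle$.

Let $P$ be the free abelian group on symbols $[\alpha,\gamma]$, where
$\alpha<\kappa$ and $\gamma\in C$. Let $Q_n$ be free on symbols
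$[n,\alpha,\beta,\gamma]$, where $\alpha\prec_n\beta$ and $\gamma\in C$. Put
$Q=\bigoplus_nQ_n$ and $Z=M\oplus P\oplus Q$. Define homomorphisms
$\src,\tgt\colon Q\to P$ and $\val\colon P\to M$ by
\[
\src[n,\alpha,\beta,\gamma]=[\alpha,\gamma],\qquad
\tgt[n,\alpha,\beta,\gamma]=[\beta,\gamma],\qquad
\val[\alpha,\gamma]=\gamma_\alpha .
\]
Enumerate as $Z_0,Z_1,\dots$ the subgroups $P$, $Q_n$ ($n<\omega$), and
\[
\{y-\src\,y : y\in Q\},\qquad\{y-\tgt\,y : y\in Q\},\qquad
\{x-\val\,x : x\in P\}.
\]
Each quotient $Z/Z_j$ is free. Choose distinct primes $p_j$ and put
\[
H=Z+\sum_j\mathbb Z[1/p_j]\,Z_j\ \subseteq\ \mathbb Q\otimes Z .
\]
Let $H^{+}$ be the submonoid generated by the symbols $[n,\alpha,\beta,\gamma]$.

The elements of $Z_j$ are divisible in $H$ by all powers of $p_j$. Conversely,
every element with this property lies in $\mathbb QZ_j$. Indeed, the image of
$H$ modulo $\mathbb QZ_j$ is contained in a free module over the localization
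$\mathbb Z_{(p_j)}$.

Let $B=H^C$, with $B^{+}=(H^{+})^C$, and let $b_i=(\gamma_i)_{\gamma\in C}$. If
$m\in C$, the projection onto the coordinate $m$ is the required homomorphism.

Conversely, let $f\colon B\to H$ be monotone, with $f(b_i)=m_i$. By the remark
on divisibility, $f$ maps $Z_j^C$ into $\mathbb QZ_j$. Put
\[
x_\alpha=f\bigl(([\alpha,\gamma])_{\gamma\in C}\bigr),\qquad
y_{n\alpha\beta}=f\bigl(([n,\alpha,\beta,\gamma])_{\gamma\in C}\bigr).
\]
Then $x_\alpha\in\mathbb QP$ and $y_{n\alpha\beta}\in H^{+}\cap Q_n$. The last
three subgroups in our list yield
\begin{equation}\label{Eq:links}
\src\,y_{n\alpha\beta}=x_\alpha,\qquad \tgt\,y_{n\alpha\beta}=x_\beta,\qquad
\val\,x_i=m_i .
\end{equation}
In particular each $x_\alpha$ is a finite sum of symbols $[\xi,\gamma]$.

Fix $\gamma$, and let $\mu_\alpha$ be the finite multiset of those $\xi$ for
which $[\xi,\gamma]$ occurs in $x_\alpha$. By \eqref{Eq:links}, if
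$\alpha\prec_n\beta$ there is a bijection from $\mu_\alpha$ to $\mu_\beta$ that
sends each ordinal $\xi$ to an ordinal $\xi'$ with $\xi\prec_n\xi'$. Taking
$n=0$, we see that all $\mu_\alpha$ have the same size $n_\gamma$. We claim that
$\mu_\alpha$ consists of $n_\gamma$ copies of $\alpha$.

Assume that $n_\gamma>0$. Again by the case $n=0$, the functions
$\alpha\mapsto\min\mu_\alpha$ and $\phi(\alpha)=\max\mu_\alpha$ are strictly
increasing. So $\alpha\leq\min\mu_\alpha\leq\phi(\alpha)$. Suppose that
$\phi(\alpha)>\alpha$ for some $\alpha$. The iterates $\phi^k(\alpha)$ then
increase strictly to some $\delta<\kappa$ of cofinality $\omega$, and $\phi$
maps $\delta$ into itself. Each $\xi\in\mu_\delta$ has cofinality $\omega$ and
satisfies $\xi_n\in\mu_{\delta_n}$ for all $n\geq1$. Thus all $\xi_n$ are below
$\delta$, whence $\xi\leq\delta$ and so $\xi=\delta$. It follows that
$\phi(\delta_n)=\delta_n$ for all $n$. Choosing $\delta_n>\alpha$, we get
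$\phi^k(\alpha)<\delta_n$ for all $k$, contrary to the definition of $\delta$.
This proves the claim.

Hence $x_\alpha=\sum_\gamma n_\gamma[\alpha,\gamma]$, a finite sum whose
coefficients do not depend on $\alpha$. By \eqref{Eq:links},
$m=\sum_\gamma n_\gamma\gamma\in C$.
\end{proof}

For a preordered group $G$, let $C(G)$ be the set of tuples $(f(b_i))_{i\in I}$
with $f\colon B\to G$ monotone. It is a submonoid of $G^I$, and
$C(H)\cap M^I=C$. Call a homomorphism $\rho\colon E\to G$ an
\textit{$a$-witness} if $\rho(t)=(\rho(t_i))_{i\in I}$ lies in $C(G)$ for all
$t\in R_a$. Put
\[
S_a(G)=\{\rho(u) : \rho\colon E\to G\text{ is an $a$-witness}\}.
\]

\begin{Lemma}\label{Lem:witness}
For every preordered group $G$ and all $a,b,c,d\in L$:
\begin{enumerate}[\normalfont(i)]
\item $a\leq b$ implies $S_a(G)\subseteq S_b(G)$;
\item $S_{c\vee d}(G)\subseteq S_c(G)+S_d(G)$;
\item $S_c(G)\cap S_d(G)\subseteq S_{c\wedge d}(G)$;
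\item $u(r_b)\in S_a(H)$ iff $b\leq a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each part uses the corresponding part of Lemma \ref{Lem:relation}, and (i) is
immediate.

(ii): If $\rho$ is a $(c\vee d)$-witness, then $f\mapsto\rho(fq_0)$ is a
$c$-witness and $f\mapsto\rho(fq_1)$ is a $d$-witness. Their values at $u$ add
up to $\rho(u)$.

(iii): Let $\rho'$ be a $c$-witness and $\rho''$ a $d$-witness with
$\rho'(u)=\rho''(u)=g$. Define $\rho(f)=\rho'(f\pi)+\rho''(f-f\pi)$. Since
$u\pi=0$, we have $\rho(u)=g$. For $t\in R_{c\wedge d}$, choose $i$ as in Lemma
\ref{Lem:relation}(iii). As $\rho'(u_i)=\rho''(u_i)$,
\[
\rho(t)=\rho'(t\pi+u_i)+\rho''(t-t\pi-u_i)\in C(G).
\]

(iv): If $b\leq a$, then $r_b\in W_a$, so evaluation at $r_b$ is an $a$-witness
$E\to M\subseteq H$. Conversely, let $\rho$ be an $a$-witness with
$\rho(u)=u(r_b)$. Since $u_a\in R_a$, we get
$u_a(r_b)=\rho(u_a)\in C(H)\cap M^I=C$. Hence $b\leq a$.
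\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:universal}]
For $a\in L$, form the direct sum of $E$ and of one copy of $B$ for each
$t\in R_a$. Let $G_a$ be the quotient in which, for all $t$ and $i$, the element
$b_i$ of the $t$-th copy is identified with $t_i\in E$. Let $G_a^{+}$ be
generated by the images of the copies of $B^{+}$, and let $v_a$ be the image of
$u$. Then $S_a(G)$ is the set of images of $v_a$ under monotone homomorphisms
$G_a\to G$. In particular, monotone homomorphisms preserve $S_a$.

Put $\V_a=\V(G_a,v_a)$. By Lemma \ref{Lem:represent},
\[
X\text{ carries }\V_a\iff X\text{ is stable and }[X]\in S_a(\Gr(X)).
\]
We combine this with Lemmas \ref{Lem:carry} and \ref{Lem:witness}. First,
$a\leq b$ implies $\V_b\leq\V_a$. Therefore
\[
\V_c\vee\V_d\leq\V_{c\wedge d}\qquad\text{and}\qquad
\V_{c\vee d}\leq\V_c\wedge\V_d .
\]
An object that carries $\V_c$ and $\V_d$ carries $\V_{c\wedge d}$, by Lemma
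\ref{Lem:witness}(iii). So the first inequality can be reversed. If $X$ carries
$\V_{c\vee d}$, then Lemma \ref{Lem:witness}(ii) gives $X\cong X_0\times X_1$
with $[X_0]\in S_c(\Gr(X))$ and $[X_1]\in S_d(\Gr(X))$. Since
$\Gr(X_0)=\Gr(X_1)=\Gr(X)$, the factors carry $\V_c$ and $\V_d$ respectively.
Thus $X$ carries $\V_c\wedge\V_d$, and the second inequality can be reversed as
well.

Finally, suppose that $\V_a\leq\V_b$. Apply Proposition \ref{Prop:model} to $H$,
and let $[X]\in\Gr(O)$ be the image of $u(r_b)\in S_b(H)$. Then $X$ carries
$\V_b$, and hence $\V_a$. Mapping back to $H$ gives $u(r_b)\in S_a(H)$, so
$b\leq a$. We conclude that $a\mapsto\V_a$ is a dual lattice embedding of $L$
into $\Var$.
\end{proof}

\section{From varieties to logics}

The \textit{matrix square} $A^{[2]}$ of an algebra $A$ has universe $A^2$. It
has one $k$-ary operation for each pair $\langle t_1,t_2\rangle$ of $2k$-ary
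terms, which computes the two coordinates of the result from the $2k$
coordinates of the arguments. For a variety $\K$, let $\vdash_{\K}$ be the logic
in countably many variables induced by the algebras $A^{[2]}$, $A\in\K$, with
the diagonal as designated set.

We use two known results. Up to isomorphism, these matrices are precisely the
members of $\ModS(\vdash_{\K})$ (see \cite[Thm.~8]{MR} and
\cite[Thm.~8.3]{JM1}). Moreover, $\K\mapsto{\vdash_{\K}}$ is a
meet-homomorphism from $\Var$ to $\Log$ \cite[Thm.~8.4]{JM1}.

\begin{Theorem}\label{Thm:power}
The map $\K\mapsto{\vdash_{\K}}$ is a lattice embedding of $\Var$ into $\Equiv$.
\end{Theorem}

\begin{proof}
The two operations that send $\langle x_1,x_2\rangle,\langle y_1,y_2\rangle$ to
$\langle x_1,y_1\rangle$ and to $\langle x_2,y_2\rangle$ together define
equality in the inducing matrices. So $\vdash_{\K}$ is equivalential.

We claim that ${\vdash_{\K}}\leq{\vdash}$ iff $\vdash$ has terms $\pi_1(x)$,
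$\pi_2(x)$, $p(x,y)$, and a term $\hat f$ for each basic operation $f$ of $\K$,
such that the following hold in every $\N\in\ModS(\vdash)$ with designated set
$F$:
\begin{enumerate}[\normalfont(a)]
\item $\langle\pi_1,\pi_2\rangle$ is a bijection $N\to F^2$ that maps $F$ onto
the diagonal, and its inverse is the restriction of $p$ to $F^2$;
\item $F$ is closed under the operations $\hat f$, and with them forms an
algebra in $\K$.
\end{enumerate}
For necessity, translate the operations
$\pi_j\langle x_1,x_2\rangle=\langle x_j,x_j\rangle$ and
$p(\langle x_1,x_2\rangle,\langle y_1,y_2\rangle)=\langle x_1,y_1\rangle$, and
the coordinatewise operations $f$. For sufficiency, let $\tau$ send the
operation given by $\langle t_1,t_2\rangle$ to
\[
p\bigl(\hat t_1(\pi_1x_1,\pi_2x_1,\dots,\pi_1x_k,\pi_2x_k),\
\hat t_2(\pi_1x_1,\pi_2x_1,\dots,\pi_1x_k,\pi_2x_k)\bigr),
\]
where $\hat t_j$ is obtained from $t_j$ by replacing each $f$ with $\hat f$.
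Then $\langle\pi_1,\pi_2\rangle$ is an isomorphism from $\N^{\tau}$ onto
$F^{[2]}$ with the diagonal designated. This proves the claim.

Condition (a) does not involve $\K$. If (b) holds for $\K$ and for $\V$, it
holds for $\K\vee\V$. Hence every upper bound of $\vdash_{\K}$ and $\vdash_{\V}$
lies above $\vdash_{\K\vee\V}$, and the map preserves joins.

Finally, suppose that ${\vdash_{\K}}\leq{\vdash_{\V}}$. Each $\hat f$ is then
given by a pair $\langle t_1,t_2\rangle$ of terms of $\V$. If we identify
$A\in\V$ with the diagonal of $A^{[2]}$, it acts there as
$t_1(x_1,x_1,\dots,x_k,x_k)$. By (b), these terms interpret $\K$ in $\V$.
\end{proof}

Theorems \ref{Thm:universal} and \ref{Thm:power} together give the following.

\begin{Corollary}\label{Cor:universal}
Every lattice is isomorphic to a sublattice of $\Equiv$. Consequently, an
equation or quasi-equation holds in $\Equiv$, or in $\Var$, only if it holds in
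all lattices.
\end{Corollary}

Our embeddings are only shown to preserve finite meets and joins, and they use
infinite languages even when $L$ is finite. Two questions therefore remain.

\begin{Problem}
Does every complete lattice embed into $\Var$ by a map that preserves all
non-empty meets and joins?
\end{Problem}

\begin{Problem}
Does every finite lattice embed into the lattice of interpretability types of
finitely presentable varieties?
\end{Problem}

\end{document}
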